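\documentclass{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\ALDR}{ALDR}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\title{A Short Proof of the Two-Bit Toll Bound for the Amplified Loaded Dice Roller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the number of fair coin flips needed to draw one exact sample from a rational distribution $P$ with denominator $m$.
Draper and Saad showed that their Amplified Loaded Dice Roller, at any depth $K \ge 2\ceil{\log m}$, uses fewer than $H(P)+2$ flips on average.
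Their proof relies on a nested case analysis and on a numerical enumeration of the weights for all $m<128$.
We give a short, self-contained proof of the full theorem.
It rounds each probability up to a power of two and uses the fact that the rounding errors add up to a multiple of the smallest rounded value.
The only enumeration left is a list of fifteen integer remainders, which can be checked by hand.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An exact sampler for a distribution $P \defeq (p_1,\dots,p_n)$ reads independent fair coin flips and returns $i$ with probability $p_i$.
Its \textit{entropy cost} is the mean number of flips read.
Its \textit{toll} is the amount by which this cost exceeds the entropy $H(P) \defeq \sum_i p_i \log(1/p_i)$, where all logarithms have base two.

Knuth and Yao~\cite{knuth1976} found a sampler of least cost and proved that its toll is below two.
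Its decision tree, however, can be exponentially larger than the description of $P$~\cite{saad2020popl}.
The Fast Loaded Dice Roller~\cite{saad2020fldr} keeps the tree small by adding a reject outcome, and has toll below six.
Draper and Saad~\cite{draper2025} made rejection rarer by scaling up the integer weights of $P$.
They proved that the resulting \textit{Amplified Loaded Dice Roller} ($\ALDR$) has toll below two once the depth of the tree is doubled.

The Knuth--Yao bound takes a few lines to prove, whereas the bound for $\ALDR$ takes five lemmas and an appendix of cases.
The difficulty is that the toll of a single trial may already be very close to two, which leaves little room for the cost of rejection.
This article asks: \textit{is there a simple reason why that room always suffices?}

\subsection{Main Results}

Throughout, $p_i = a_i/m$, where $a_1,\dots,a_n$ are positive integers with greatest common divisor one and sum $m$, and $k \defeq \ceil{\log m}$.
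The sampler with depth parameter $K$ is written $\ALDR(P,K)$.

\begin{itemize}
\item Theorem~\ref{theorem:main} shows that the entropy cost of $\ALDR(P,K)$ lies in $[H(P),H(P)+2)$ for every $P$ and every $K \ge 2k$.
This is the main theorem of Draper and Saad~\cite[Theorem~6]{draper2025}; our contribution is the proof.

\item The same proof shows that the toll is below $2-2m(4^{-k}-2^{-K})$ whenever $m$ is not a power of two.
\end{itemize}

\subsection{Related Proof Techniques}

\paragraph*{Samplers Without Rejection}
The function $\nu$ used below, and its expression as a sum of remainders, go back to Knuth and Yao~\cite{knuth1976}; see also Lumbroso~\cite{lumbroso2013}.
Devroye and Gravel~\cite{devroye2020} derive the Knuth--Yao bounds from the position of the leading bit of each probability, and we obtain the lower bound in the same way.
Shao and Wang~\cite{shao2025} derive the upper bound from the entropy of the depth of the final leaf.
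They also describe the bound for $\ALDR$, without reproving it.

\paragraph*{The Original Proof}
The only earlier proof of the $\ALDR$ bound that we know is the one in~\cite{draper2025}.
It writes the toll as an average over outcomes, in which a probability that is a power of two can contribute more than two bits.
A parameter records the total mass of these outcomes, and every other outcome is shown to fall below two bits by a margin that depends on this parameter.
For $k \ge 8$ the margin is established through three levels of cases.
For $k<8$ and $K<16$ it is checked numerically, over thousands of triples $(a_i,m,K)$.

We keep three ideas from that proof, and derive afresh what we need of them: sharing the cost of rejection in proportion to $p_i$, bounding $\nu$ through complementary bits, and controlling the leading bit of each proposal probability~\cite[Lemma~4]{draper2025}.
The new step is to share only part of the cost of rejection and to pay for the rest globally.
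For this we use a fact familiar from prefix coding, that a Kraft sum is a multiple of its smallest term.
The mass parameter then disappears, along with the nested cases and the enumeration of weights.

Section~\ref{sec:preliminaries} defines the sampler and computes its cost.
Section~\ref{sec:bound} contains the proof, and Section~\ref{sec:remarks} comments on it.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Knuth--Yao Trees}

For $x \in [0,1]$, let $\epsilon_d(x) \defeq \floor{2^d x} \bmod 2$ be the bit of $x$ with value $2^{-d}$.
The Knuth--Yao tree of a distribution $Q \defeq (q_0,\dots,q_n)$ is a full binary tree with $\epsilon_d(q_i)$ leaves labeled $i$ at depth $d$.
A walk from the root that follows fair coin flips ends at label $i$ with probability $q_i$.
Its mean length is $\sum_i \nu(q_i)$, where
\begin{equation}
\nu(x) \defeq \sum_{d \ge 0} d\,\epsilon_d(x)2^{-d}
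= \sum_{d \ge 0} \bigl(x \bmod 2^{-d}\bigr).
\label{eq:nu}
\end{equation}
The sums agree because the bit with value $2^{-e}$ occurs in exactly the $e$ remainders with $d<e$.
We will mostly work with the tail
\begin{equation*}
\psi(x) \defeq \sum_{d \ge 2} \bigl(x \bmod 2^{-d}\bigr)
= \sum_{d \ge 3} (d-2)\,\epsilon_d(x)2^{-d}.
\end{equation*}
Since $x \bmod 2^{-d} \le \min\{x,2^{-d}\}$, we have
\begin{align}
\nu(x) &\le 2x+\psi(x),
\label{eq:nu-psi}\\
\psi(x) &\le hx+2^{-h-1} \qquad (h=0,1,2,\dots).
\label{eq:psi-upper}
\end{align}
In~\eqref{eq:psi-upper}, the first $h$ remainders are bounded by $x$ and the rest by $2^{-d}$.

\subsection{Amplified Loaded Dice Roller}

Given $K \ge k$, divide with remainder to write $2^K = cm+A_0$ with $0 \le A_0<m$, and set
\begin{equation*}
r \defeq \frac{A_0}{2^K}, \qquad
s \defeq 1-r, \qquad
q_i \defeq \frac{ca_i}{2^K} = sp_i.
\end{equation*}
The sampler $\ALDR(P,K)$ walks the Knuth--Yao tree of $(r,q_1,\dots,q_n)$.
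It restarts on label $0$ and returns any other label, so its output has distribution $P$.
The tree has depth at most $K$ and at most $n+1$ leaves per level, which gives $O(n\log m)$ nodes for $K=2k$.

Each trial uses at most $K$ flips and accepts with probability $s>0$, so the entropy cost $C$ is finite.
It equals the mean cost of the first trial plus $rC$, and hence
\begin{equation}
sC = \nu(r)+\sum_{i=1}^n \nu(q_i).
\label{eq:cost}
\end{equation}

\section{Bounding the Toll}
\label{sec:bound}

\subsection{Main Idea}

\begin{definition}
For $1 \le i \le n$, let $u_i \in \{1,\frac12,\frac14,\dots\}$ be the least power of two with $u_i \ge p_i$.
Define $z_i \in [1,2)$ and $t_i \ge 0$ by
\begin{equation*}
u_i = z_ip_i, \qquad q_i = u_i(1-t_i).
\end{equation*}
\end{definition}

By~\eqref{eq:nu-psi}, the reject outcome contributes at most $2r+\psi(r)$ to~\eqref{eq:cost}.
We will show that outcome $i$ can pay its share $p_i\psi(r)$ of the second term and still keep a surplus proportional to its rounding error $u_i-p_i$.
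A single error may be zero.
However, if $m$ is not a power of two, then the errors sum to at least $\min_i u_i$, and the total surplus pays for the remaining $2r$.

\subsection{Analysis of Entropy Cost}

\begin{theorem}[{Toll of ALDR; cf.~\cite[Theorem~6]{draper2025}}]
\label{theorem:main}
If $K \ge 2k$, then the entropy cost $C$ of $\ALDR(P,K)$ satisfies
\begin{equation*}
H(P) \le C < H(P)+2.
\end{equation*}
If in addition $m$ is not a power of two, then
\begin{equation}
C < H(P)+2-2m\bigl(4^{-k}-2^{-K}\bigr).
\label{eq:margin}
\end{equation}
\end{theorem}

The proof uses three lemmas.
The first identifies a saving of $u_i\psi(t_i)$ in the cost of outcome $i$.
The other two compare $\psi(t_i)$ with $\psi(r)$.

\begin{lemma}[Cost of one outcome]
\label{lemma:outcome}
Let $q=u(1-t)$ be a dyadic rational, where $u=2^{-j}$ for an integer $j \ge 0$ and $0 \le t \le 1/2$.
Then $\nu(q) < (j+2)q-u\psi(t)$.
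\end{lemma}

\begin{proof}
Consider the remainders $q \bmod 2^{-d}$ in~\eqref{eq:nu}.
Those with $d \le j$ total at most $(j+1)q$.
The one with $d=j+1$ is at most $q-u/2$, because $q \ge u/2$.
For $d \ge j+2$, the number $q+ut=u$ is a multiple of $2^{-d}$, so
\begin{equation*}
\bigl(q \bmod 2^{-d}\bigr)+u\bigl(t \bmod 2^{-(d-j)}\bigr) \in \{0,2^{-d}\}.
\end{equation*}
The value is $0$ for large $d$, since $q$ is dyadic.
The remainders with $d \ge j+2$ therefore total less than $u/2-u\psi(t)$.
Add the three bounds.
\end{proof}

\begin{lemma}[Rejection is rare]
\label{lemma:reject}
If $K \ge 2k$, then $r \le 1/16$ and $\psi(r) \le 1/8$.
\end{lemma}

\begin{proof}
If $r \le 3/128$, then~\eqref{eq:psi-upper} gives $\psi(r) \le 4r+1/32 \le 1/8$.
Suppose that $r>3/128$.
We may take $m$ odd, since halving both $m$ and $2^K$ preserves $r$ and the condition $K \ge 2k$.
Now
\begin{equation*}
3\cdot 2^{K-7} < A_0 \le m-1 < 2^{\floor{K/2}},
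\end{equation*}
which forces $4 \le K \le 10$ and leaves these candidates:
\begin{equation*}
\begin{array}{c|c|l|l}
K & 3\cdot 2^{K-7} & m & A_0 = 2^K \bmod m \\ \hline
4 & 3/8 & 3 & \mathbf{1} \\
5 & 3/4 & 3 & \mathbf{2} \\
6 & 3/2 & 3,5,7 & 1,\mathbf{4},1 \\
7 & 3 & 5,7 & 3,2 \\
8 & 6 & 9,11,13,15 & 4,3,\mathbf{9},1 \\
9 & 12 & 15 & 2 \\
10 & 24 & 27,29,31 & \mathbf{25},9,1
\end{array}
\end{equation*}
Only the bold remainders exceed $3\cdot2^{K-7}$.
Thus $r$ is $1/16$, $9/256$, or $25/1024$, and $\psi(r)$ is respectively $16/128$, $15/128$, or $14/128$.
\end{proof}

\begin{lemma}[Savings cover rejection]
\label{lemma:saving}
If $K \ge 2k$, then $t_i<1/2$ for every $i$, and $\psi(t_i) \ge \psi(r)$ whenever $t_i<1/4$.
\end{lemma}

\begin{proof}
From $2^K \ge m^2$ we get $c \ge m>A_0$.
The number $b \defeq a_i/u_i = m/z_i$ is an integer in $(m/2,m]$, and $1-t_i = cb/2^K$.
The first claim follows from $2cb \ge c(m+1) > cm+A_0 = 2^K$.

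Next, $2^Kt_i = A_0+c(m-b)$, so either $t_i=r$ or $t_i>2r$.
It remains to consider $2r<t_i<1/4$.
Choose the integer $h \ge 2$ with $2^{-h-1} \le t_i<2^{-h}$.
The remainders of $t_i$ for $d=2,\dots,h$ all equal $t_i$, so $\psi(t_i) \ge (h-1)t_i$.
If $h \in \{2,3\}$, then Lemma~\ref{lemma:reject} gives
\begin{equation*}
(h-1)t_i \ge (h-1)2^{-h-1} = 1/8 \ge \psi(r).
\end{equation*}
If $h \ge 4$, then~\eqref{eq:psi-upper} gives
\begin{equation*}
(h-1)t_i \ge \tfrac{h}{2}t_i+t_i \ge hr+2^{-h-1} \ge \psi(r).
\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $\epsilon_d(q_i)=1$, then $2^{-d} \le q_i \le p_i$.
Hence $\nu(q_i) \ge q_i\log(1/p_i)$, and~\eqref{eq:cost} gives $C \ge H(P)$.

For the upper bound, define the \textit{surplus} of outcome $i$ as
\begin{equation*}
\sigma_i \defeq u_i\psi(t_i)+q_i\log z_i-p_i\psi(r).
\end{equation*}
Since $t_i<1/2$, Lemma~\ref{lemma:outcome} applies to $q_i$ with $j=\log(1/p_i)-\log z_i$.
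Inserting it and~\eqref{eq:nu-psi} into~\eqref{eq:cost} yields
\begin{equation}
sC < s\bigl(H(P)+2\bigr)+2r-\sum_{i=1}^n \sigma_i.
\label{eq:balance}
\end{equation}
If $m$ is a power of two, then $r=0$ and every $\sigma_i \ge 0$, so we are done.
Assume from now on that it is not.

\textit{One surplus.}
We claim that
\begin{equation}
\sigma_i \ge \tfrac34 s(u_i-p_i)+u_i\max\bigl\{t_i-\tfrac14,\,0\bigr\}.
\label{eq:surplus}
\end{equation}
Note that $s(u_i-p_i)=q_i(z_i-1)$.
If $t_i<1/4$, then $u_i\psi(t_i) \ge p_i\psi(r)$ by Lemma~\ref{lemma:saving}, and~\eqref{eq:surplus} follows because $\log z \ge z-1$ on $[1,2]$.

If $1/4 \le t_i<1/2$, then the first remainder in $\psi$ gives $\psi(t_i) \ge t_i-1/4$.
Also $s \ge 15/16$ by Lemma~\ref{lemma:reject}, so $z_i = s/(1-t_i) \ge 5/4$.
The inequality
\begin{equation*}
\log z \ge \tfrac34(z-1)+\tfrac{2}{15}
\end{equation*}
holds at $z=2$, and at $z=5/4$ because $\log(5/4)>0.321>77/240$.
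By concavity it holds at $z_i$.
Multiplying it by $q_i$ and using $\frac{2}{15}q_i \ge \frac18 p_i \ge p_i\psi(r)$ proves~\eqref{eq:surplus}.

\textit{The total surplus.}
Let $a,p,u,t$ be the values of $a_i,p_i,u_i,t_i$ at an outcome of least weight.
If every $p_i$ were a power of two, then $a$ would divide every weight, so $a=1$ and $m=1/p$ would be a power of two.
Therefore
\begin{equation*}
\sum_{i=1}^n (u_i-p_i) = \sum_{i=1}^n u_i-1
\end{equation*}
is positive.
It is also an integer multiple of $u$, so it is at least $u$.
Sum~\eqref{eq:surplus} over $i$, keeping its last term only for the chosen outcome.
As $ut=u-sp$, we obtain
\begin{equation*}
\sum_{i=1}^n \sigma_i \ge \tfrac34 su+\tfrac34 u-sp \ge s\bigl(\tfrac32 u-p\bigr) \ge \frac{su^2}{2p},
\end{equation*}
where the last step is equivalent to $(u-p)(2p-u) \ge 0$.
The power of two $2^ku$ exceeds $mp=a$, so it is an integer and $2^ku \ge a+1 \ge 2\sqrt{a}$.
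Thus
\begin{equation*}
\frac1s\sum_{i=1}^n \sigma_i \ge \frac{4a/4^k}{2a/m} = \frac{2m}{4^k}.
\end{equation*}
On the other hand, $r \le (m-1)/2^K<1/m$, so $s>(m-1)/m$ and $2r/s \le 2m/2^K$.
Dividing~\eqref{eq:balance} by $s$ now gives~\eqref{eq:margin}, which implies $C<H(P)+2$ because $K \ge 2k$.
\end{proof}

\section{Remarks}
\label{sec:remarks}

\paragraph*{Doubling the Depth}
The proof ends by comparing a surplus of $2m/4^k$ with a cost of $2m/2^K$, and these are equal precisely at $K=2k$.
This matches the examples of Draper and Saad~\cite[Theorem~7]{draper2025}, which for each $k \ge 4$ have toll above two at all depths $k \le K<2k$.
For $K>2k$ and $m$ not a power of two, \eqref{eq:margin} and $m>2^{k-1}$ show that the toll is below $2-1/(4m)$.

\paragraph*{Small Denominators}
The table in Lemma~\ref{lemma:reject} is needed only for $m<32$ and does not involve the individual weights.
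In this range the size estimates $A_0<c$ and $r<2^{-k}$ do not by themselves imply the theorem.
For example, take $P$ uniform on five outcomes and $K=8$, but use the factor $c=45$ in place of $51$, so that $A_0=31$.
Both estimates hold, yet~\eqref{eq:cost} gives
\begin{equation*}
C = \frac{150+5\cdot168}{225} = 4.4 > \log 5+2.
\end{equation*}
Any proof must therefore use more about the remainder $2^K \bmod m$ than these two estimates.

\end{document}
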